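\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{Assumption}
\begin{document}

\title{\textbf{Bending always binds:\\
the fractional Laplacian in curved tubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the operator $(-\Delta+M^2)^\alpha-M^{2\alpha}$, with
$0<\alpha<1$ and $M\ge0$, subject to the exterior Dirichlet condition
in an untwisted tube about an infinite curve in $\R^d$.
We prove that every bend pushes the spectrum strictly below that of the
straight tube. The dimension and the cross-section are arbitrary, and the
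curvature need not be small or slowly varying. If the tube straightens out
at infinity and its distant parts move apart, it therefore has a bound state.

\medskip\noindent
\textbf{MSC2020:} 35R11; 35P15; 81Q10.

\noindent
\textbf{Keywords:} Fractional Laplacian; Relativistic waveguides;
Bound states; Parallel frame.
\end{abstract}

\section{Introduction}

For the Dirichlet Laplacian in a tube, bending acts as an attractive
interaction, whatever the shape of the bend. This paper asks whether the
same is true when the kinetic energy is non-local. Different parts of the
tube then interact through the surrounding space, where curvilinear
coordinates break down.

Let $\Gamma:\R\to\R^d$, $d\ge2$, be a unit-speed curve of bounded curvature,
and let $N_1,\dots,N_{d-1}$ be a parallel normal frame along it
(Section~\ref{Sec.curve}). For a non-empty bounded open set
$\omega\subset\R^{d-1}$, put
\begin{equation}\label{tube}
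  \Omega:=\cL(\R\times\omega),\qquad
  \cL(s,u):=\Gamma(s)+u_jN_j(s).
\end{equation}
We require only that $(s,u)$ be non-degenerate coordinates on $\Omega$
(Assumption~\ref{Ass}).

Fix $0<\alpha<1$ and $M\ge0$, and set
$f(\lambda):=(\lambda+M^2)^\alpha-M^{2\alpha}$.
We study the self-adjoint operator $H$ in $L^2(\Omega)$ given by the form
\begin{equation}\label{form}
  Q[\psi]:=\int_{\R^d}f(|\xi|^2)\,|\hat\psi(\xi)|^2\,d\xi
\end{equation}
on the closure of $C_0^\infty(\Omega)$ in $H^\alpha(\R^d)$.
For $M=0$ it is the restricted fractional Laplacian, which generates the
stable process killed on leaving $\Omega$. For $\alpha=\frac12$ it is the
Hamiltonian of a spinless relativistic particle of mass $M$ in a waveguide.

Let $\mu_1$ be the lowest eigenvalue of the analogous operator in $\omega$.
The straight tube has spectrum $[\mu_1,\infty)$. Our result is as follows.

\begin{Theorem}\label{thm}
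Let $\Omega$ satisfy Assumption~\ref{Ass}.
\begin{itemize}
\item[\emph{(i)}]
Suppose that
\begin{equation}\label{decay}
  \ddot\Gamma(s)\to0 \ \text{ as } |s|\to\infty,
  \qquad
  |\Gamma(s)-\Gamma(s')|\to\infty \ \text{ as } |s-s'|\to\infty .
\end{equation}
Then $\sigma_{\rm ess}(H)=[\mu_1,\infty)$.
\item[\emph{(ii)}]
If $\Gamma$ is not a straight line, then $\inf\sigma(H)<\mu_1$.
\end{itemize}
In particular, every non-straight tube satisfying \eqref{decay} has an
isolated eigenvalue of finite multiplicity below $\mu_1$.
\end{Theorem}

The main assertion is (ii), which needs no hypothesis at infinity.
The second condition in \eqref{decay} is there because of non-locality:
two parallel ends would interact and lower the essential spectrum.

For the Laplacian, bound states in bent guides were found by Exner and
\v{S}eba~\cite{ES}, Goldstone and Jaffe~\cite{GJ}, and Duclos and
Exner~\cite{DE}. Chenaud, Duclos, Freitas and
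Krej\v{c}i\v{r}\'{\i}k~\cite{CDFK} treated arbitrary dimensions and
cross-sections; see \cite{K} for a recent survey.
For the fractional Laplacian, Bakharev and Nazarov~\cite{BN} identified the
essential spectrum of domains with cylindrical outlets.
Bakharev and Matveenko proved that V-shaped guides have bound
states~\cite{BM1}. In~\cite{BM2}, the work closest to ours, they used the
Caffarelli--Silvestre extension to obtain bound states in smoothly bent
planar strips, under conditions on the size and distribution of the
curvature. To our knowledge, the case of a general bend has remained open
even for $d=2$ and $M=0$. Theorem~\ref{thm} removes these conditions and
covers all dimensions, cross-sections and masses.

The proof of (ii) runs as follows. We write $f(-\Delta)$ as a superposition
of resolvents, so that an upper bound for $Q[\Psi]$ follows from lower
bounds for $(\Psi,(m-\Delta)^{-1}\Psi)$. These require a trial function on
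the whole of $\R^d$. We attach a supersolution of $m-\Delta$ to each
cross-section and take the upper envelope of this family.
Lemma~\ref{Lem.envelope} bounds the energy of such an envelope, with no
information about where the normal hyperplanes of $\Gamma$ meet. Its proof
uses the maximum--minimum identity behind the strong subadditivity of
capacity~\cite{Choquet}. For our supersolutions the bound is exactly the
one needed to reach $\mu_1$. The perturbation argument of~\cite{GJ}, applied
to the envelope, then makes the inequality strict.
Section~\ref{Sec.pre} collects the preliminaries, and
Section~\ref{Sec.proofs} contains the proofs.

Repeated indices are summed from $1$ to $d-1$. The symbols $(\cdot,\cdot)$
and $\|\cdot\|$ refer to $L^2(\R^d)$ or $L^2(\R^{d-1})$, according to
context. Functions on subsets are extended by zero.

\section{Preliminaries}\label{Sec.pre}

\subsection{The curve and its frame}\label{Sec.curve}

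We assume that the unit tangent $T:=\dot\Gamma$ is Lipschitz.
Solving $\dot N_j=-(\dot T\cdot N_j)T$ with orthonormal initial data normal
to $T$ gives a Lipschitz orthonormal frame with
\begin{equation}\label{frame}
  \dot T=k_jN_j,\qquad \dot N_j=-k_jT,\qquad
  k\in L^\infty(\R;\R^{d-1}).
\end{equation}
This is the parallel frame of Bishop~\cite{Bishop}, also called the Tang
frame. The curvature of $\Gamma$ is $|k|$. The coordinates of a point
$x\in\R^d$ in the frame at $\Gamma(s)$ are
\[
  z(s,x):=(x-\Gamma(s))\cdot T(s),\qquad
  y_j(s,x):=(x-\Gamma(s))\cdot N_j(s).
\]
By \eqref{frame},
\begin{equation}\label{dz}
  \partial_s z=-1+k\cdot y .
\end{equation}

\subsection{Tubes}

We have $\partial_s\cL=hT$, where $h(s,u)=h_s(u):=1-k(s)\cdot u$.

\begin{Assumption}\label{Ass}
There is $c>0$ such that $h\ge c$ on $\R\times\omega$, and $\cL$ is
injective on $\R\times\omega$.
\end{Assumption}

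The first condition holds, for instance, if
$\|k\|_\infty\sup_{u\in\omega}|u|<1$.
By invariance of domain, $\cL$ is a homeomorphism of $\R\times\omega$ onto
the open set $\Omega$. If $x_0=\cL(s_0,u_0)\in\Omega$, then \eqref{dz} gives
\begin{equation}\label{dz.local}
  \partial_s z(s,x)\le-c/2
  \qquad\text{for $(s,x)$ near $(s_0,x_0)$}.
\end{equation}
Hence $\cL^{-1}$ is locally Lipschitz. In the coordinates $(s,u)$ the metric
is $h^2ds^2+du^2$, and the volume element is $h\,ds\,du$.

The key property of the parallel frame is the identity
\begin{equation}\label{distance}
  \partial_s|x-\cL(s,u)|^2=-2\,z(s,x)\,h(s,u),\qquad x\in\R^d .
\end{equation}
The sign of the right-hand side does not depend on $u\in\omega$.
Thus all points of the moving cross-section approach $x$, or recede from it,
simultaneously.

\subsection{The operator}

We use two standard representations of \eqref{form}. The first is
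\begin{equation}\label{jump}
  Q[\psi]=\frac12\iint_{\R^d\times\R^d}
  |\psi(x)-\psi(x')|^2\,\nu(|x-x'|)\,dx\,dx',
\end{equation}
where
\[
  \nu(r)=c_\alpha\int_0^\infty(4\pi t)^{-d/2}
  e^{-r^2/4t-M^2t}\,t^{-1-\alpha}\,dt,\qquad c_\alpha>0 .
\]
The function $r^{d+2\alpha}\nu(r)$ extends to a positive, bounded, continuous
function on $[0,\infty)$. In particular,
\[
  \tau(R):=\int_{|x|>R}\nu(|x|)\,dx\to0\qquad\text{as }R\to\infty .
\]
We write $\|\psi\|_Q^2:=Q[\psi]+\|\psi\|^2$. The domain $\Dom Q$ contains
the Lipschitz functions with compact support in $\Omega$. Multiplication by
a bounded Lipschitz function is bounded on it.

The second representation comes from the Stieltjes formula
\[
  f(\lambda)=\int_0^\infty\frac{\lambda}{\lambda+m}\,p(m)\,dm,
  \qquad
  p(m):=\frac{\sin\pi\alpha}{\pi}\,\frac{(m-M^2)_+^\alpha}{m}
  \le m^{\alpha-1}.
\]
With $R_m:=(m-\Delta)^{-1}$ on the whole space, it gives
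\begin{equation}\label{Stieltjes}
  Q[\psi]=\int_0^\infty
  \big(\|\psi\|^2-m\,(\psi,R_m\psi)\big)\,p(m)\,dm
\end{equation}
for every $\psi\in L^2(\R^d)$, both sides being possibly infinite.
For real $\psi$,
\begin{equation}\label{dual}
  (\psi,R_m\psi)=\max_{g\in H^1(\R^d;\R)}
  \big\{2(\psi,g)-\cE_m[g]\big\},
  \qquad
  \cE_m[g]:=\|\nabla g\|^2+m\|g\|^2 .
\end{equation}

\subsection{Straight tubes}

Let $Q_\perp$ be the form \eqref{form} in dimension $d-1$, defined on the
closure of $C_0^\infty(\omega)$. It has the representations analogous to
\eqref{jump} and \eqref{Stieltjes}, and we write $R_m$ for the resolvent in
$\R^{d-1}$ too. Its domain embeds compactly in $L^2(\omega)$ and is invariant
under $v\mapsto|v|$, with $Q_\perp[|v|]\le Q_\perp[v]$. Hence there is a
normalised $J\ge0$ in $\Dom Q_\perp$ such that
\begin{equation}\label{ground}
  Q_\perp(w,J)=\mu_1(w,J)\qquad\text{for all }w\in\Dom Q_\perp .
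\end{equation}

Let $H_0$ be the operator for $\R\times\omega$. The Fourier transform in $s$
decomposes it into the operators in $\omega$ with symbols
$f(\xi_1^2+|\xi'|^2)$, $\xi_1\in\R$. Their lowest eigenvalue is continuous
and non-decreasing in $|\xi_1|$, equals $\mu_1$ at $\xi_1=0$, and tends to
infinity. Therefore
\begin{equation}\label{straight}
  \sigma(H_0)=[\mu_1,\infty).
\end{equation}

\section{Proofs}\label{Sec.proofs}

\subsection{The essential spectrum}

As in \cite{CDFK}, we use Weyl's criterion at the level of quadratic
forms~\cite{DDI}, so that no derivatives of $k$ are needed. The version we
need is elementary: if $\lambda\notin\sigma(H)$, then $H-\lambda$ is an
isomorphism of $\Dom Q$ onto its dual.

For a function $v$ on $\R\times\omega$, write $\tilde v:=v\circ\cL^{-1}$.

\begin{Lemma}\label{Lem.straight}
Suppose that $k(s)\to0$ as $|s|\to\infty$, and let $\ell,\varepsilon>0$.
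If $I$ is an interval of length $\ell$ sufficiently far from the origin, then
\[
  |Q(\tilde v,\tilde w)-Q(v,w)|\le\varepsilon\|v\|_Q\|w\|_Q,
  \qquad
  |(\tilde v,\tilde w)-(v,w)|\le\varepsilon\|v\|\|w\|
\]
for all Lipschitz $v,w$ with compact support in $I\times\omega$.
\end{Lemma}

\begin{proof}
The second bound holds because $h\to1$. For the first, it suffices by
polarisation to take $v=w$.

Fix $R>0$, and let $Z$ be the $R$-neighbourhood of the convex hull of
$I\times\omega$. As $I$ moves to infinity, $D\cL$ differs on $Z$ from a
constant orthogonal matrix by a uniform $o(1)$. So $\cL$ is eventually
injective on $Z$, and it changes distances and volumes there by factors
$1+o(1)$. Moreover, $\cL(Z)$ contains the $R/2$-neighbourhood of
$\supp\tilde v$, and $\tilde v\circ\cL=v$ on $Z$.

Now compare the integral \eqref{jump} for $v$ over $Z\times Z$ with that for
$\tilde v$ over $\cL(Z)\times\cL(Z)$. They agree up to a factor $1+o(1)$,
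since $r^{d+2\alpha}\nu(r)$ is positive and continuous on $[0,\infty)$.
The remaining parts of the two integrals are at most $\tau(R)\|v\|^2$ and
$\tau(R/2)\|\tilde v\|^2$. Choose first $R$ and then $I$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm}, part (i).}
Let $\varepsilon\in(0,1)$. Take $\zeta\in C_0^\infty(\R^d;\R)$ such that the
functions $\zeta_i(x):=\zeta(x/L-i)$, $i\in\mathbb{Z}^d$, satisfy
$\sum_i\zeta_i^2=1$. For $\psi\in C_0^\infty(\Omega)$, formula \eqref{jump}
gives
\begin{align*}
  \sum_iQ[\zeta_i\psi]-Q[\psi]
  &=\frac12\iint\sum_i\big(\zeta_i(x)-\zeta_i(x')\big)^2\,
    \overline{\psi(x)}\,\psi(x')\,\nu(|x-x'|)\,dx\,dx'\\
  &\le C\|\psi\|^2\int\min\{1,|x|^2/L^2\}\,\nu(|x|)\,dx
  \le\varepsilon\|\psi\|^2
\end{align*}
if $L$ is large. By \eqref{decay}, the parameters $s$ of the cross-sections
meeting $\supp\zeta_i$ lie in an interval whose length does not depend on
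$i$. This interval is far from the origin for all but finitely many $i$.
Apart from these exceptions, Lemma~\ref{Lem.straight} and \eqref{straight}
give $Q[\zeta_i\psi]\ge(\mu_1-\varepsilon)\|\zeta_i\psi\|^2$.
Thus, for some ball $B$,
\[
  Q[\psi]\ge(\mu_1-2\varepsilon)\|\psi\|^2-\mu_1\|1_B\psi\|^2 .
\]
The last term is compact relative to $Q$, so
$\inf\sigma_{\rm ess}(H)\ge\mu_1$.

Conversely, let $\lambda\ge\mu_1$. By \eqref{straight} and density, there is
$v\in C_0^\infty(\R\times\omega)$ with $\|v\|=1$ and
$\|v\|_Q\le C_\lambda$ such that
\[
  |Q(w,v)-\lambda(w,v)|\le\varepsilon\|w\|_Q
\]
for all $w$ in the form domain of $H_0$. The translates
$v_n(s,u):=v(s-n,u)$ have the same properties.

Choose $R$ with $\tau(R)\le\varepsilon$. Let $\vartheta:\R^d\to[0,1]$ be
$1$-Lipschitz, equal to $1$ within distance $R$ of $\supp\tilde v_n$, and
zero beyond distance $R+1$. For $\phi\in C_0^\infty(\Omega)$ we have
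$\|\vartheta\phi\|_Q\le C\|\phi\|_Q$ and
\[
  |Q((1-\vartheta)\phi,\tilde v_n)|
  \le\varepsilon\|\phi\|\|\tilde v_n\| .
\]
By \eqref{decay}, $(\vartheta\phi)\circ\cL$ and $v_n$ are supported over an
interval about $n$ whose length is independent of $n$ and $\phi$.
For large $n$, Lemma~\ref{Lem.straight} therefore yields
$\|\tilde v_n\|\ge\frac12$ and
\[
  |Q(\phi,\tilde v_n)-\lambda(\phi,\tilde v_n)|
  \le C'_\lambda\,\varepsilon\,\|\phi\|_Q
  \qquad\text{for all }\phi\in C_0^\infty(\Omega).
\]
As $\varepsilon$ is arbitrary, $\lambda\in\sigma(H)$. Hence
$[\mu_1,\infty)\subset\sigma(H)$, and an interval in the spectrum belongs to
the essential spectrum. \qed

\subsection{Envelopes of supersolutions}

In this subsection $m>0$ is fixed, $\cE:=\cE_m$, and all functions are real.
We write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

\begin{Lemma}\label{Lem.envelope}
Let $s\mapsto F_s$ be continuous from $\R$ to $H^2(\R^d)$, Lipschitz as a map
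to $H^1(\R^d)$, and zero for large $|s|$. Suppose that
$q_s:=(m-\Delta)F_s\ge0$ for all $s$. Let $g$ be the supremum of $F_s$ over
the dyadic rationals $s$. Then $g\in H^1(\R^d)$ and
\[
  \cE[g]\le\int_\R\big(q_s,|\partial_sF_s|\big)\,ds .
\]
\end{Lemma}

\begin{proof}
Fix a step $\delta=2^{-l}$. For $i\in\mathbb{Z}$, write $F_i$ and $q_i$ for
the values at $s=i\delta$, and put
\[
  A_i:=\max_{i'\le i}F_{i'},\qquad D_i:=F_{i+1}-F_i .
\]
Then $F_i\wedge F_{i+1}=F_i-(D_i)_-$ and
\[
  A_i\wedge F_{i+1}=F_i\wedge F_{i+1}+w,\qquad
  w:=(A_i-F_i)\wedge(D_i)_+\ge0 .
\]
Since $w=0$ on $\{D_i\le0\}$, we have $\cE((D_i)_-,w)=0$. Therefore
$\cE(F_i\wedge F_{i+1},w)=(q_i,w)\ge0$, and so
\[
  \cE[A_i\wedge F_{i+1}]\ge\cE[F_i\wedge F_{i+1}].
\]
We now use the identity $\cE[a\vee b]+\cE[a\wedge b]=\cE[a]+\cE[b]$ twice:
\begin{align*}
  \cE[A_{i+1}]-\cE[A_i]
  &=\cE[F_{i+1}]-\cE[A_i\wedge F_{i+1}]\\
  &\le\cE[F_i\vee F_{i+1}]-\cE[F_i]
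  =2\big(q_i,(D_i)_+\big)+\cE[(D_i)_+].
\end{align*}
Here $2(D_i)_+=|D_i|+D_i$. Also $\sum_i(q_i,D_i)\le0$, because
\[
  0=\sum_i\big(\cE[F_{i+1}]-\cE[F_i]\big)
   =\sum_i\big(2(q_i,D_i)+\cE[D_i]\big).
\]
Summation gives
\[
  \cE\big[\max_iF_i\big]\le\sum_i(q_i,|D_i|)+\sum_i\cE[D_i].
\]
The last sum is $O(\delta)$ by the Lipschitz hypothesis. In the first sum,
$|D_i|\le\int_{i\delta}^{(i+1)\delta}|\partial_sF_s|\,ds$, and $q_s$ is
uniformly continuous in $L^2$. Its upper limit as $l\to\infty$ is thus at
most the integral in the statement. The maxima increase to $g$ and are
bounded in $H^1$, so they converge weakly to $g$. The claim follows by lower
semicontinuity.
\end{proof}

We next construct the supersolutions. For $0\le v\in L^2(\omega)$ and
$(z,y)\in\R\times\R^{d-1}$, define
\begin{align*}
  W[v](z,y)&:=\int_0^\infty e^{-mt-z^2/4t}\,(e^{t\Delta}v)(y)\,dt,\\
  \rho[v](z,y)&:=\int_0^\infty e^{-mt-z^2/4t}\,(e^{t\Delta}v)(y)\,
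  \frac{dt}{2t}.
\end{align*}
Both functions are non-negative and even in $z$, and
$W[v](0,\cdot)=R_mv$. Equivalently,
\begin{equation}\label{kernel}
\begin{aligned}
  W[v](x)&=\int_\omega K(|x-(0,u)|)\,v(u)\,du,\\
  K(r)&:=\int_0^\infty(4\pi t)^{-\frac{d-1}2}e^{-mt-r^2/4t}\,dt .
\end{aligned}
\end{equation}
Thus we use the Green function of $\R^{d-1}$ as a radial function on $\R^d$.

\begin{Lemma}\label{Lem.W}
Let $0\le v,w\in L^2(\omega)$, and put
$b(m):=\min\{m^{-\alpha/2},m^{-(1+\alpha)/2}\}$.
\begin{itemize}
\item[\emph{(i)}]
$(m-\Delta)W[v]=\rho[v]$, and $(1+|x|)\nabla^iW[v]\in L^2(\R^d)$ for
$i=0,1,2$.
\item[\emph{(ii)}]
$\displaystyle\int_{\R^d}|z|\,\rho[v]\,\rho[w]=(w,R_mv)$.
\item[\emph{(iii)}]
$\displaystyle m\int_{\R^d}|z|^{-\alpha}\,W[v]^{1+\alpha}\rho[v]^{1-\alpha}
\le C\,b(m)\,\|v\|^2$, with $C$ independent of $m$ and $v$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\omega$ is bounded and $d-1\ge1$, we have
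$\|e^{t\Delta}v\|\le Ct^{-\theta}\|v\|$ for all $t>0$ and
$\theta\in\{0,\frac14\}$. Put
$a_\gamma(z):=\int_0^\infty e^{-t-z^2/4t}\,t^{-\gamma}dt$.
Minkowski's inequality gives
\begin{equation}\label{slices}
\begin{aligned}
  \|W[v](z,\cdot)\|&\le Cm^{\theta-1}a_\theta(\sqrt m\,z)\,\|v\|,\\
  \|\rho[v](z,\cdot)\|&\le Cm^{\theta}a_{1+\theta}(\sqrt m\,z)\,\|v\| .
\end{aligned}
\end{equation}
Every $a_\gamma$ decays exponentially. Near $z=0$, the functions $a_0$ and
$a_{1/4}$ are bounded, $a_1$ has a logarithmic singularity, and
$a_{5/4}=O(|z|^{-1/2})$. In particular, $W[v]$ and $\rho[v]$ belong to
$L^2(\R^d)$.

(i) The function $P_t:=e^{-z^2/4t}\,e^{t\Delta}v$ satisfies
$\partial_tP_t=\Delta P_t+P_t/2t$ in $\R^d$, and
$\|P_t\|_{L^1}=O(\sqrt t)$. Integrating against $e^{-mt}$ gives the equation
in the sense of distributions. Hence $W[v]\in H^2$. By \eqref{kernel},
$W[v]$ and its derivatives decay exponentially outside a ball.

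(ii) We have
\[
  \int_\R|z|\,e^{-z^2/4t-z^2/4t'}\,dz=\frac{4tt'}{t+t'} .
\]
The integral in question is therefore
\[
  \int_0^\infty\!\!\int_0^\infty
  \frac{e^{-m(t+t')}}{t+t'}\,\big(w,e^{(t+t')\Delta}v\big)\,dt\,dt'
  =\int_0^\infty e^{-mt}\,(w,e^{t\Delta}v)\,dt=(w,R_mv).
\]

(iii) Apply H\"older's inequality in $y$, insert \eqref{slices}, and rescale
$z$. The left-hand side is at most
\[
  C\,m^{2\theta-\frac{1+\alpha}2}\,\|v\|^2
  \int_\R|z|^{-\alpha}\,a_\theta^{1+\alpha}\,a_{1+\theta}^{1-\alpha}\,dz .
\]
The integrand is $O(|z|^{-(1+\alpha)/2})$ near zero, so the integral is
finite. The two values of $\theta$ give the two bounds in $b(m)$.
\end{proof}

We now move $W[v]$ along the curve:
\begin{equation}\label{Ws}
  W_s(x):=W[v]\big(z(s,x),y(s,x)\big)
  =\int_\omega K(|x-\cL(s,u)|)\,v(u)\,du .
\end{equation}
Given $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$, define
\begin{equation}\label{trial}
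  \Psi:=(\chi\otimes v)\circ\cL^{-1},\qquad
  g_m(x):=\sup_{s\in\R}\chi(s)\,W_s(x),
\end{equation}
with the convention $0\cdot\infty=0$.

\begin{Lemma}\label{Lem.resolvent}
We have $g_m\in H^1(\R^d)$ and
\[
  2(\Psi,g_m)-\cE_m[g_m]\ge
  \int_\R\chi^2\,(h_sv,R_mv)\,ds
  -C\,\frac{b(m)}m\,\|v\|^2\int_\R|\dot\chi|^{1+\alpha}ds,
\]
with $C$ independent of $m$, $v$ and $\chi$.
\end{Lemma}

\begin{proof}
The function $W_s$ is the image of $W[v]$ under a rigid motion that is
locally Lipschitz in $s$. By Lemma~\ref{Lem.W}(i), the family
$F_s:=\chi(s)W_s$ satisfies the hypotheses of Lemma~\ref{Lem.envelope}.
By Fatou's lemma, $F_s(x)$ is lower semicontinuous in $s$, so its supremum
over the dyadic rationals is $g_m(x)$.

Differentiate \eqref{Ws} with the help of \eqref{distance}. For almost every
$s$, in the coordinates $(z,y)$ of the frame at $\Gamma(s)$, we find
\[
  q_s=\chi\,\rho[v],\qquad
  \partial_sF_s=\dot\chi\,W[v]+\chi\,z\,\rho[h_sv].
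\]
The first term of $\partial_sF_s$ is even in $z$, and the second is odd.
For real $A$ and $B\ne0$,
\[
  \tfrac12\big(|A+B|+|A-B|\big)=\max\{|A|,|B|\}
  \le|B|+|A|^{1+\alpha}|B|^{-\alpha}.
\]
Also $\rho[h_sv]\ge c\,\rho[v]$ by Assumption~\ref{Ass}. Symmetrising in $z$,
we obtain
\[
  (q_s,|\partial_sF_s|)\le
  \chi^2\!\int|z|\,\rho[v]\,\rho[h_sv]
  +c^{-\alpha}|\dot\chi|^{1+\alpha}\!
  \int|z|^{-\alpha}\,W[v]^{1+\alpha}\rho[v]^{1-\alpha}.
\]
Lemmas~\ref{Lem.envelope} and~\ref{Lem.W} now give
\[
  \cE_m[g_m]\le\int\chi^2\,(h_sv,R_mv)\,ds
  +C\,\frac{b(m)}m\,\|v\|^2\int|\dot\chi|^{1+\alpha}ds .
\]
On the other hand, $g_m(\cL(s,u))\ge\chi(s)\,(R_mv)(u)$ and $v\ge0$. Hence
$(\Psi,g_m)\ge\int\chi^2\,(h_sv,R_mv)\,ds$, and the lemma follows.
\end{proof}

\subsection{The spectrum below the threshold}

\paragraph{Proof of Theorem~\ref{thm}, part (ii).}
We show that the function $\Psi$ of \eqref{trial}, with $v=J$ and a slowly
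varying $\chi$, satisfies $Q[\Psi]<\mu_1\|\Psi\|^2$.

\medskip\noindent
\emph{Step 1: an upper bound for $Q[\Psi]$.}
Let $0\le v\in\Dom Q_\perp$, and let $\Phi\in H^1(\R^d)$ be real and
non-zero. Insert $g_m+\varepsilon\Phi$ into \eqref{dual} and optimise over
$\varepsilon\in\R$. This gives
\[
  (\Psi,R_m\Psi)\ge2(\Psi,g_m)-\cE_m[g_m]+\frac{\beta(m)^2}{\cE_m[\Phi]},
  \qquad
  \beta(m):=(\Psi,\Phi)-\cE_m(g_m,\Phi).
\]
We combine this with Lemma~\ref{Lem.resolvent} and \eqref{Stieltjes},
keeping the last term only for $m\ge m_0$, where $m_0>0$ is arbitrary.
Since $p(m)\le m^{\alpha-1}$ and $0<\alpha<1$, the integral
$\int_0^\infty b\,p\,dm$ is finite. We obtain
\begin{equation}\label{main}
  Q[\Psi]\le\int_\R\chi^2\,Q_\perp(h_sv,v)\,ds
  +C\|v\|^2\!\int_\R|\dot\chi|^{1+\alpha}ds
  -\int_{m_0}^\infty\frac{m\,\beta(m)^2}{\cE_m[\Phi]}\,p(m)\,dm .
\end{equation}
The integrations in $s$ and $m$ may be interchanged because $h_sv$ is a
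linear combination, with bounded coefficients, of the fixed functions
$v,u_1v,\dots,u_{d-1}v\in\Dom Q_\perp$.

\medskip\noindent
\emph{Step 2: $\Psi$ belongs to $\Dom Q$.}
Fix $\chi$, drop the last term of \eqref{main}, and apply the result to the
positive and negative parts of a real $v\in\Dom Q_\perp$. It follows that the
linear map $v\mapsto\Psi$ is bounded from $\Dom Q_\perp$ to $H^\alpha(\R^d)$.
It sends $C_0^\infty(\omega)$ to Lipschitz functions with compact support in
$\Omega$. By density, its range lies in $\Dom Q$.

\medskip\noindent
\emph{Step 3: the envelope near a point of the bend.}
From now on $v=J$. Choose $s_0$ in the essential support of $k$, which is
non-empty because $\Gamma$ is not straight. Choose $u_0\in\omega$ in the
essential support of $J$, and put $x_0:=\cL(s_0,u_0)$. We claim that there
are an open interval $I\ni s_0$, a ball $B\subset\omega$ about $u_0$ and a
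number $m_0>M^2$ such that
\begin{equation}\label{local}
  g_m(\cL(s,u))=(R_mJ)(u)\qquad\text{on }I\times B
\end{equation}
whenever $m\ge m_0$ and $\chi=1$ on $I$.

Take $\delta>0$ such that \eqref{dz.local} holds for $|s-s_0|\le\delta$ and
$|x-x_0|\le\delta$. The open set $\cL((s_0-\delta,s_0+\delta)\times\omega)$
contains a ball of radius $4r$ about $x_0$, with $0<r\le\delta$.
Choose $I\subset(s_0-\delta,s_0+\delta)$ and $B$ so small that $|u-u_0|<r$
and $|\cL(s,u)-x_0|<r$ on $I\times B$. Let $x=\cL(s,u)$ with
$(s,u)\in I\times B$. Then $W_s(x)=(R_mJ)(u)$, and we must show that
$W_{s'}(x)\le W_s(x)$ for every $s'$.

Suppose first that $|s'-s_0|<\delta$. By \eqref{dz.local}, $z(s',x)$ is
positive for $s'<s$ and negative for $s'>s$. By \eqref{distance}, each
distance $|x-\cL(s',u')|$, $u'\in\omega$, is smallest at $s'=s$. Since $K$ is
decreasing, $W_{s'}(x)\le W_s(x)$.

Suppose next that $|s'-s_0|\ge\delta$. By the injectivity of $\cL$, the
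cross-section at $s'$ lies at distance at least $3r$ from $x$. Hence
\[
  W_{s'}(x)\le K(3r)\,\|J\|_{L^1},\qquad
  W_s(x)\ge K(2r)\int_{|u'-u_0|<r}J(u')\,du',
\]
and the last integral is positive. The substitution $t\mapsto\frac32t$ in
\eqref{kernel}, together with $mt+r^2/t\ge2r\sqrt m$, gives
$K(3r)\le\frac32\,e^{-r\sqrt m}K(2r)$. This proves \eqref{local} for large
$m_0$.

\medskip\noindent
\emph{Step 4: the choice of $\Phi$.}
Let $\Phi:=\eta\circ\cL^{-1}$ with $\eta\in C_0^\infty(I\times B)$, and write
$G:=R_mJ$. For $m\ge m_0$ and $\chi=1$ on $I$, formula \eqref{local} gives
\[
  \beta(m)=\int\big(J\eta-\nabla_uG\cdot\nabla_u\eta-mG\eta\big)\,h\,ds\,du
  =-\int\eta\;k\cdot\nabla_uG\,ds\,du .
\]
In the second equality we tested the equation $(m-\Delta)G=J$ with $h\eta$
and used $\nabla_uh=-k$.

Take $\eta=\eta_1\otimes\eta_2$, with real factors chosen as follows.
By the choice of $s_0$, there is $\eta_1\in C_0^\infty(I)$ with
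$\mathbf{e}:=\int\eta_1k\,ds\ne0$. The function
$\mathbf{e}\cdot\nabla e^{\Delta}J$ is real analytic on $\R^{d-1}$. It does
not vanish identically, because $0\ne e^{\Delta}J\in L^2$. So there is
$\eta_2\in C_0^\infty(B)$ with
$(\eta_2,\mathbf{e}\cdot\nabla e^\Delta J)\ne0$. Then
\[
  \beta(m)=\int_0^\infty e^{-mt}\,
  \big(\mathbf{e}\cdot\nabla\eta_2,\,e^{t\Delta}J\big)\,dt,
  \qquad m\ge m_0 .
\]
This is the Laplace transform of a bounded continuous function that is
non-zero at $t=1$. It is therefore analytic and has only isolated zeros.
Consequently
\[
  \gamma_0:=\int_{m_0}^\infty\frac{m\,\beta(m)^2}{\cE_m[\Phi]}\,p(m)\,dm>0,
\]
and $\gamma_0$ is the same for all $\chi$ equal to $1$ on $I$.

\medskip\noindent
\emph{Step 5: conclusion.}
By \eqref{ground}, the first term on the right of \eqref{main} equals
$\mu_1\int\chi^2\,(h_sJ,J)\,ds=\mu_1\|\Psi\|^2$.
Fix a cut-off $\chi_1$ equal to $1$ near the origin, and let $\Psi_n$
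correspond to $\chi(s)=\chi_1(s/n)$. For large $n$ we have $\chi=1$ on $I$,
and
\[
  Q[\Psi_n]-\mu_1\|\Psi_n\|^2\le Cn^{-\alpha}-\gamma_0<0 .
\]
Since $\Psi_n\in\Dom Q$, we conclude that $\inf\sigma(H)<\mu_1$. \qed

\begin{Remark}
For the Laplacian, $Q[\Psi_n]-\mu_1\|\Psi_n\|^2$ tends to zero from above,
and $\Psi_n$ itself must be perturbed \cite{GJ,CDFK}. For $\alpha<1$, the
transverse ground state with a slow cut-off already has energy below the
threshold. Orders $\alpha>1$, such as the clamped plate, are not covered,
because \eqref{Stieltjes} has no analogue with a positive weight there.
\end{Remark}

\end{document}
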